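# The sample complexity of uniformity testing to within a factor 1 + o(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Gouleakis, Peebles and Price showed that, at constant confidence, counting collisions tests uniformity with an optimal number of samples up to a constant factor. We determine the optimal number of samples up to a factor $1+o(1)$ when the domain size $n$ grows and the distance $\varepsilon$ or the error probability $\delta$ tends to zero, at arbitrary relative rates. This settles the regime $\log(1/\delta)=\Theta(n)$, which Gupta and Price left open. We prove that in this regime, for $\varepsilon\to0$, the collision tester, the empirical total variation tester and every Huber tester are strictly suboptimal. We also find the optimal error exponent at constant distance with linearly many samples. Our testers are explicit, and our lower bounds hold for all testers.

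## 1. Introduction

Let $U$ be the uniform distribution on $[n]$. Call $p$ *$\varepsilon$-far* if $\frac12\|p-U\|_1\ge\varepsilon$. The *error* of a possibly randomized tester is the larger of its probability of rejecting $U$ and its worst-case probability of accepting an $\varepsilon$-far distribution.

Let $R=R(n,m,\varepsilon)$ be the least error achievable with $m$ samples. Let $m^*=m^*(n,\varepsilon,\delta)$ be the least $m$ with $R\le\delta$. Throughout, logarithms are natural and
$$\lambda=m/n,\qquad x=4\varepsilon^2\lambda,\qquad W=n\min\{x,x^2\}.$$

### Previous results

The main theorem of [DGPP16] implies that the collision tester of Goldreich and Ron [GR00] has error at most $1/4$ with $3200\sqrt n/(2\varepsilon)^2$ samples. This matches Paninski's lower bound [Pan08] up to a constant. Later, [DGPP18] proved
$$m^*=\Theta\Big(\frac{\sqrt{n\log(1/\delta)}+\log(1/\delta)}{\varepsilon^2}\Big).$$

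Sharp constants are known in the following cases.

* Huang and Meyn [HM13] found the optimal error exponent for fixed $\varepsilon$ and $\sqrt n\ll m\ll n$.
* Gupta and Price [GP22] showed that a Huber statistic needs only $(1+o(1))\sqrt{n\log(1/\delta)}/\varepsilon^2$ samples when $\varepsilon,\delta,x\to0$ and $n$ exceeds a large multiple of $\log m$. The accompanying optimality statement concerns the variance of separable statistics.
* For $\varepsilon\to0$ and $x\to\infty$, [GP22] proved $m^*=(2+o(1))\log(1/\delta)/\varepsilon^2$.
* Kipnis [Kip26a, Kip26b] found the limiting minimax risk when $\varepsilon\to0$ and the risk tends to a positive constant.

Gupta and Price name $x=\Theta(1)$ as the most interesting remaining case. For fixed $\varepsilon$ and $m=\Theta(n)$, the error is known to decay exponentially [Bar89]. To our knowledge, its optimal exponent has not been determined.

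### New results

For $0<a\le1-\varepsilon$ and $\omega\in\mathbb R$, put
$$u=1+\frac\varepsilon a,\qquad v=1-\frac{\varepsilon}{1-a},\qquad g(j)=ae^{(1-a)\omega}u^j+(1-a)e^{-a\omega}v^j,$$
with $0^0=1$. With $X\sim\mathrm{Poi}(\lambda)$, define
$$\Psi_a(\lambda,\varepsilon)=\sup_{0<s\le1,\ \alpha,\omega\in\mathbb R}-\log\mathbb E\big[e^{\alpha(X-\lambda)}g(X)^s\big],\qquad \Psi=\inf_{0<a\le1-\varepsilon}\Psi_a .$$
With $Z\sim N(0,1)$, define
$$C(x)=-\min_{0\le s\le1}\log\mathbb E\Big[\big(e^{-x/2}\cosh(\sqrt x\,Z)\big)^s\Big].$$
This is the Chernoff information between $N(0,1)$ and $\frac12N(\sqrt x,1)+\frac12N(-\sqrt x,1)$. We will see that $C$ is an increasing bijection of $(0,\infty)$, with $C(x)\sim x^2/16$ at $0$ and $C(x)\sim x/8$ at $\infty$.

Let $\bar\Phi$ be the standard normal upper tail, and define $L$ by $\bar\Phi(\sqrt{2L})=\delta$. Thus $L\sim\log(1/\delta)$ as $\delta\to0$.

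**Theorem 1 (sample complexity).** Fix $c>0$. Let $n\to\infty$, and let $\varepsilon\in(0,1-c]$ and $\delta\in(0,\frac12-c]$ vary with $n$ in any way such that $\min\{\varepsilon,\delta\}\to0$. Then
$$m^*=(1+o(1))\,n\cdot\inf\{\lambda>0:\Psi(\lambda,\varepsilon)\ge L/n\}.$$
If $\varepsilon\to0$, this simplifies to
$$m^*=(1+o(1))\,\frac{n}{4\varepsilon^2}\,C^{-1}\!\Big(\frac Ln\Big).\tag{1}$$

The two formulas of [GP22] are the two ends of (1). At $\delta=1/4$, formula (1) replaces $3200$ by about $1.91$, in agreement with Kipnis.

**Theorem 2 (error probability).**

(a) For all $n\ge2$, $m\ge1$ and $0<\varepsilon\le1-1/n$, an explicit tester using polynomially many arithmetic operations has error at most
$$\min\big\{2nR,\ n^2e^{-n\Psi(\lambda,\varepsilon)}\big\}.$$

(b) If $n\to\infty$, $\varepsilon\le1-c$ and $W\to\infty$, then $\log(1/R)\sim n\Psi(\lambda,\varepsilon)$. If also $\varepsilon\to0$, then $\log(1/R)\sim nC(x)$.

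Let $X_i$ be the number of samples equal to $i$. A *Huber tester* rejects when $\sum_iH_\beta(X_i-\lambda)$ exceeds a threshold. Here $H_\beta(y)=y^2$ for $|y|\le\beta$, and $H_\beta(y)=2\beta|y|-\beta^2$ otherwise. We allow $\beta=\infty$, which is the collision tester. We also set $H_0(y)=|y|$, which gives the tester of [DGPP18].

**Theorem 3 (these testers are suboptimal).** Let $n\to\infty$, $\varepsilon\to0$ and $\log(1/\delta)/n\to\tau\in(0,\infty)$. Any sequence of Huber testers with $m$ samples and error at most $\delta$ has $\liminf m/m^*>1$, whatever the parameters $\beta$ and the thresholds.

Our results concern total variation distance. We do not address the $\ell_2$ guarantees also proved in [DGPP16].

### Regimes and methods

By passing to subsequences, we may assume that one of the following holds, with $\varepsilon_0\in(0,1)$ and $x_0\in(0,\infty)$.

| Regime | $\varepsilon\to$ | $x\to$ | Earlier sharp results |
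|---|---|---|---|
| I | $0$ | $0$ | upper bound [GP22]; constant error [Kip26a, Kip26b] |
| II | $0$ | $x_0$ | **none known** |
| III | $\varepsilon_0$ | $0$ | [HM13] |
| IV | $\varepsilon_0$ | $x_0$ | **none known** |
| V | any limit | $\infty$ | [GP22], for $\varepsilon\to0$ |

We give proofs in all five regimes.

The reduction to two-level alternatives by majorization follows [DGPP18]; see also [Rin73]. The symmetric two-point prior appears in [Pan08] and is classical in Gaussian signal detection [IS03]. Kipnis [Kip26a] uses the linearization of the statistic in Section 6. Our lower bounds use Chernoff's exponential tilting and the method of types.

We write $P_\mu$ for $\mathrm{Poi}(\mu)$, $D$ for relative entropy, and $d$ for binary relative entropy.

## 2. Reduction to two-level alternatives

For $a=k/n\in(0,1-\varepsilon]$, let $q_{k,\varepsilon}$ have $k$ entries $u/n$ and $n-k$ entries $v/n$. Its distance from $U$ is exactly $\varepsilon$.

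Call a symmetric function $T$ of the histogram *pairwise convex* if $j\mapsto T(j,r-j,X_3,\dots,X_n)$ is always convex on $\{0,\dots,r\}$.

**Lemma 4.** Let $T$ be pairwise convex, let $t\in\mathbb R$, and let $p$ be $\varepsilon$-far. The following hold for a fixed or a Poisson number of samples.

(i) For some $k$, $\Pr_p(T<t)\le\Pr_{q_{k,\varepsilon}}(T<t)$.

(ii) If $0<\zeta<1/2$ and $n\ge2/\zeta$, then $\Pr_p(T<t)\le\Pr_{q_{k,(1-\zeta)\varepsilon}}(T<t)$ for some $k$ with $\zeta/2\le k/n\le1-\zeta/2$.

*Proof.* We first show that $\Pr_p(T<t)\le\Pr_q(T<t)$ whenever $p$ majorizes $q$. It suffices to consider moving two probabilities closer together while keeping their sum fixed.

Condition on the sum $r$ of the two counts and on all other counts. The law of these variables does not change. The first count is then $\mathrm{Bin}(r,\rho)$, where we may assume $\rho\ge1/2$. By symmetry and convexity, the event $T<t$ is either trivial or of the form $j\le X_1\le r-j$ with $1\le j\le r/2$. The derivative of its probability in $\rho$ is
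$$r\binom{r-1}{j-1}\big[\rho^{j-1}(1-\rho)^{r-j}-\rho^{r-j}(1-\rho)^{j-1}\big]\le0,$$
which proves the assertion.

Now let $A(j)$ be the sum of the $j$ largest entries of $p$, minus $j/n$. This function is concave, vanishes at $0$ and $n$, and has maximum at least $\varepsilon$. The corresponding function for $q_{k,\varepsilon'}$ is the tent with peak $(k,\varepsilon')$. So if $A(k)\ge\varepsilon'$, then $k/n\le1-\varepsilon'$ and $p$ majorizes $q_{k,\varepsilon'}$.

For (i), take a maximizer of $A$. For (ii), take the point of $[\lfloor\zeta n\rfloor,n-\lfloor\zeta n\rfloor]$ nearest to a maximizer. Concavity gives $A\ge(1-\zeta)\varepsilon$ there. ∎

## 3. Proof of Theorem 2(a)

For $1\le k\le(1-\varepsilon)n$ and $a=k/n$, let
$$T_k=\binom nk^{-1}\sum_{|S|=k}\ \prod_{i\in S}u^{X_i}\prod_{i\notin S}v^{X_i}.$$
This is the likelihood ratio of a randomly permuted $q_{k,\varepsilon}$ against $U$. The sum is the coefficient of $z^k$ in $\prod_i(v^{X_i}+zu^{X_i})$, so it takes polynomially many operations to compute.

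**The tester rejects if and only if $\max_kT_k\ge1$.**

By symmetry and the Neyman–Pearson lemma,
$$r_k:=\mathbb E_U\min\{1,T_k\}=\Pr_U(T_k\ge1)+\Pr_{q_{k,\varepsilon}}(T_k<1)\le2R.\tag{2}$$
Each summand of $T_k$ is convex along the lines $(j,r-j,X_3,\dots)$, so $\max_kT_k$ is pairwise convex. By Lemma 4(i) and a union bound, the error is at most $\sum_kr_k\le2nR$.

For the second bound, fix $s,\alpha,\omega$ and put $w(j)=e^{\alpha(j-\lambda)}g(j)^s$. Expand $\prod_i g(X_i)$ and keep the terms that use the first summand of $g$ exactly $k$ times. This gives
$$\prod_ig(X_i)\ge\binom nka^k(1-a)^{n-k}\,T_k\ge\frac{T_k}{n+1}.$$
Let $Z_N=\mathbb E\prod_iw(X_i)$ when $N$ uniform samples are drawn. With $m$ samples we have $\sum_i(X_i-\lambda)=0$, so
$$r_k\le\mathbb E_UT_k^s\le(n+1)Z_m .$$

The sequence $w$ is positive and log-convex. Davenport and Pólya [DP49] proved that the binomial convolution $\sum_j\binom Nj y_jy'_{N-j}$ of two positive log-convex sequences is log-convex. Since $n^NZ_N$ is the $n$-fold binomial convolution of $w$, the sequence $Z_N$ is log-convex, and hence convex. Jensen's inequality gives
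$$Z_m\le\mathbb E_{N\sim P_m}Z_N=\big(\mathbb E_{P_\lambda}w\big)^n .$$
Optimizing over $s,\alpha,\omega$ gives $r_k\le(n+1)e^{-n\Psi}$. There are at most $n-1$ values of $k$. ∎

## 4. Constant distance and linearly many samples

### A variational formula for $\Psi$

Let $\Gamma_a$ be the following law of a pair $(B,X)$. The bit $B$ is Bernoulli$(a)$. Given $B=1$ we have $X\sim P_{\lambda u}$, and given $B=0$ we have $X\sim P_{\lambda v}$.

Let $\mathcal G$ be the convex set of finitely supported laws $\gamma\ll\Gamma_a$. For $\gamma\in\mathcal G$, put
$$I_0(\gamma)=D(\gamma_X\|P_\lambda),\qquad I_1(\gamma)=D(\gamma\|\Gamma_a).$$
Call $\gamma\in\mathcal G$ *admissible* if $\mathbb E_\gamma B=a$ and $\mathbb E_\gamma X=\lambda$. In that case
$$I_1=aD(\gamma_{X|B=1}\|P_{\lambda u})+(1-a)D(\gamma_{X|B=0}\|P_{\lambda v}).\tag{3}$$

**Lemma 5.** $\Psi_a=\inf_{\gamma\text{ admissible}}\max\{I_0(\gamma),I_1(\gamma)\}$.

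*Proof.* Call the right side $V$. Fix $s,\alpha,\omega$, let $w$ be as in Section 3, and put $\rho=\omega+\lambda(u-v)$. Since $u-1=(1-a)(u-v)$ and $v-1=-a(u-v)$, we have
$$\Gamma_a(B,X)\,e^{\rho(B-a)}=P_\lambda(X)\,g(X)\,\pi(B|X)$$
for a probability kernel $\pi$. Let $\nu$ be the law proportional to $wP_\lambda$. Then for every $\gamma\in\mathcal G$,
$$\begin{aligned}&(1-s)I_0+sI_1-s\rho(\mathbb E_\gamma B-a)-\alpha(\mathbb E_\gamma X-\lambda)\\&\qquad=-\log\mathbb E_{P_\lambda}w+D(\gamma_X\|\nu)+s\,\mathbb E_\gamma D\big(\gamma_{B|X}\,\|\,\pi(\cdot|X)\big).\end{aligned}\tag{4}$$
Taking truncations of $\nu$ shows that the infimum of (4) over $\mathcal G$ is $-\log\mathbb E_{P_\lambda}w$. Restricting to admissible $\gamma$ gives $\Psi_a\le V$.

Conversely, $I_0$ and $I_1$ are finite and convex on $\mathcal G$. The point $(a,\lambda)$ is interior to the range of $(\mathbb E_\gamma B,\mathbb E_\gamma X)$, even when $v=0$. Lagrange duality therefore gives $s\in[0,1]$ and $\rho',\alpha\in\mathbb R$ such that
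$$(1-s)I_0+sI_1-\rho'(\mathbb E_\gamma B-a)-\alpha(\mathbb E_\gamma X-\lambda)\ge V\quad\text{on }\mathcal G .$$
If $s>0$, then (4) gives $\Psi_a\ge V$. If $s=0$, multiply the inequality by $1-s'$ and add $s'I_1\ge0$. This gives $\Psi_a\ge(1-s')V$ for every $s'\in(0,1)$. ∎

We will use the following identity for a law $\nu$ with mean $\mu$:
$$D(\nu\|P_{\mu'})=D(\nu\|P_\mu)+\mu\log(\mu/\mu')-\mu+\mu'.\tag{5}$$

**Lemma 6.** $\Psi(\lambda,\varepsilon)/\lambda$ is nonnegative and nondecreasing in $\lambda$.

*Proof.* Nonnegativity follows from Lemma 5. For $0<t<1$, let $\nu^{(t)}$ be the law of $\mathrm{Bin}(X,t)$ with $X\sim\nu$. Yu's thinning lemma [Yu09] states that
$$D(\nu^{(t)}\|P_{t\mu})\le tD(\nu\|P_\mu)$$
when $\mu$ is the mean of $\nu$. By (5), it holds for every $\mu$.

Thinning $X$ turns an admissible law for $\lambda$ into an admissible law for $t\lambda$. By (3) and the thinning lemma, it multiplies both $I_0$ and $I_1$ by at most $t$. Now apply Lemma 5. ∎

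### The matching lower bound

**Proposition 7.** In regime IV, $\frac1n\log(1/R)=\Psi(\lambda,\varepsilon)+o(1)$.

*Proof.* Theorem 2(a) gives "$\ge$". For "$\le$", choose $a_n$ with $\Psi_{a_n}\le\Psi+1/n$, and pass to a subsequence on which $a_n\to a_0$.

*Case $a_0=0$.* Coupling each sample from $U$ with a sample from a distribution at distance $\varepsilon$ gives
$$R\ge\tfrac12(1-\varepsilon)^m .\tag{6}$$
In particular, $\Psi$ stays bounded. Choose admissible laws $\gamma_n$ for $a_n$ with $\max\{I_0,I_1\}\le\Psi+2/n$. For all $t,M>0$, the entropy inequality gives
$$t\,\mathbb E_{\gamma_n}[X1_{X>M}]\le I_0+\log\mathbb E_{P_\lambda}e^{tX1_{X>M}}.$$
Taking first $t$ and then $M$ large shows that $X$ is uniformly integrable under the $\gamma_n$. Since $a_n\to0$, it follows that $\mathbb E_{\gamma_n}[XB]\to0$. By (3) and (5),
$$I_1\ge\lambda\,d\big(\mathbb E_{\gamma_n}[XB]/\lambda\ \big\|\ a_n+\varepsilon\big)\longrightarrow-\lambda_0\log(1-\varepsilon_0),$$
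where $\lambda_0=\lim\lambda$. Together with (6), this proves the claim.

*Case $a_0>0$.* The quantity $\Psi_a(\lambda,\varepsilon)$ is a supremum of continuous functions of $(a,\lambda,\varepsilon)$. Hence $\Psi_{a_0}(\lambda_0,\varepsilon_0)\le\liminf\Psi(\lambda,\varepsilon)$.

Fix $\gamma$ admissible for $(a_0,\lambda_0,\varepsilon_0)$, and put $k=\lfloor n\min\{a_0,1-\varepsilon\}\rfloor$. Assign counts to the first $k$ cells by rounding $\gamma_{X|B=1}$ to an empirical law. Do the same for the other cells with $\gamma_{X|B=0}$. The total count is $m+o(n)$. Make it exactly $m$, either by adding one to $o(n)$ of the first $k$ counts or by subtracting one from $o(n)$ positive counts.

The resulting joint empirical laws converge to $\gamma$. Their supports lie in a fixed finite subset of the support of the limiting law $\Gamma_{a_0}$.

Let $A$ be the event that the histogram is a permutation of the one just constructed. For independent Poisson counts, the method of types gives
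$$\Pr_U(A)\ge e^{-nI_0(\gamma)-o(n)},\qquad \Pr_{q_{k,\varepsilon}}(A)\ge e^{-nI_1(\gamma)-o(n)}.$$
Conditioning on the total being $m$ only increases these probabilities. Since $T_k$ is constant on $A$, (2) gives
$$2R\ge\min\{\Pr_U(A),\Pr_{q_{k,\varepsilon}}(A)\}.$$
Optimize over $\gamma$ and apply Lemma 5. ∎

## 5. The dense regime

**Proposition 8.** In regime V, $\log(1/R)\sim mJ$, where $J=-\frac12\log(1-\varepsilon^2)$.

*Proof.* Here $J\asymp\varepsilon^2$ and $mJ/n\to\infty$. Two distributions at total variation distance $\varepsilon$ have Hellinger affinity at most $\sqrt{1-\varepsilon^2}$. Subadditivity of the square root therefore gives
$$r_k\le\mathbb E_U\sqrt{T_k}\le\binom nk^{1/2}(1-\varepsilon^2)^{m/2}.$$
Thus $R\le n2^{n/2}e^{-mJ}$.

For the converse, let $q=q_{k,\varepsilon}$ with $k=\lfloor n(1-\varepsilon)/2\rfloor$. Put $a=k/n$ and $Q=(U+q)/2$. Then
$$D(Q\|U)=d(a+\varepsilon/2\,\|\,a),\qquad D(Q\|q)=d(a+\varepsilon/2\,\|\,a+\varepsilon).$$
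Both equal $J$ when $a=(1-\varepsilon)/2$. The formula $d(y\|z)=\int_z^y\frac{y-t}{t(1-t)}\,dt$ shows that rounding $a$ changes them by a factor $1+O(1/n)$.

Both log-likelihood ratios are $O(\varepsilon)$ per sample. By Chebyshev's inequality, with $Q^{\otimes m}$-probability at least $1/2$, both $U^{\otimes m}/Q^{\otimes m}$ and $q^{\otimes m}/Q^{\otimes m}$ are at least $e^{-(1+o(1))mJ}$. Hence
$$2R\ge\sum\min\{U^{\otimes m},q^{\otimes m}\}\ge\tfrac12e^{-(1+o(1))mJ}.\qquad∎$$

## 6. Regimes I–III: a log-cosh tester

Let $a_*=\min\{1/2,1-\varepsilon\}$, and let $u,v$ correspond to $a_*$. Define
$$\ell(j)=a_*e^{-\lambda(u-1)}u^j+(1-a_*)e^{-\lambda(v-1)}v^j,\qquad F=\sum_i\log\ell(X_i).$$

**The tester draws $\mathrm{Poi}(m)$ samples and rejects if and only if $F\ge0$.**

Here $m$ need not be an integer. We convert to a fixed sample budget below. For $\eta=2\varepsilon<1$,
$$\ell(j)=(1-\eta^2)^{j/2}\cosh(j\operatorname{artanh}\eta-\lambda\eta).\tag{7}$$
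The leading term of $\log\ell(j)$ in $\varepsilon$ is $2\varepsilon^2((j-\lambda)^2-j)$. So $F$ can be viewed as a collision statistic modified to grow only linearly in each count.

### Moment generating functions

Put
$$K(r,y)=\log\mathbb E\,\ell(X)^r\qquad\text{for }X\sim\mathrm{Poi}\big(\lambda(1+2\varepsilon y)\big).$$
Also put
$$\kappa(\varepsilon)=\frac{\varepsilon^2}{a_*(1-a_*)}=\min_{0<a\le1-\varepsilon}\frac{\varepsilon^2}{a(1-a)} .$$
Define a scale $b$ and a function $h$ by the following table. In its last row, $\kappa=\kappa(\varepsilon_0)$ and $\theta=1+2\varepsilon_0y$.

| Regime | $b$ | $h(r,y)$ |
|---|---|---|
| I | $x^2$ | $ry^2/2+r(r-1)/4$ |
| II | $1$ | $\log\mathbb E\big[(e^{-x_0/2}\cosh(\sqrt{x_0}Z+x_0y))^r\big]$ |
| III | $\lambda^2$ | $r\kappa/2-r\kappa\theta+\frac12\theta^2\big((1+\kappa)^r-1\big)$ |

In all three regimes, $nb\asymp W$ and $W=o(m)$.

**Lemma 9.** Fix $r\in\mathbb R$, and let $y_n\to y$ with $1+2\varepsilon y_n\ge0$. Then $K(r,y_n)/b\to h(r,y)$.

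*Proof.* *Regime III.* Expanding in $\lambda$ gives
$$\ell(0)=1+\tfrac12\kappa\lambda^2+o(\lambda^2),\qquad\ell(1)=1-\kappa\lambda+o(\lambda),\qquad\ell(2)=1+\kappa+o(1).\tag{8}$$
Also $|\log\ell(j)|=O(j)$ for $j\ge1$. So the values $X\ge3$ contribute $O(\lambda^3)$ to $\mathbb E[\ell(X)^r-1]$. Summing the three remaining terms gives the result.

*Two facts for regimes I and II.* First, $\ell$ is bounded below by a positive constant. To see this, choose $t=\frac12+O(\eta)$ with $t\log(1+\eta)+(1-t)\log(1-\eta)=0$. The weighted AM–GM inequality gives, for every $j$,
$$\ell(j)\ge\exp\big(-\lambda\eta(2t-1)-d(t\|\tfrac12)\big)\ge e^{-O(x+\eta^2)}.$$

Second, for every positive integer $p$,
$$\mathbb E\,\ell(X)^p=2^{-p}\sum_{\sigma\in\{\pm1\}^p}\exp\Big(\lambda\Big[(1+\eta y)\Big(\prod_i(1+\sigma_i\eta)-1\Big)-\eta\sum_i\sigma_i\Big]\Big).\tag{9}$$
The expression in square brackets is a polynomial in $\eta,y$ that is divisible by $\eta^2$. Since $x=\lambda\eta^2$, the moment (9) is an entire function of $(x,\eta,y)$.

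*Regime II.* Here $\lambda\to\infty$, and $(X-\lambda)/\sqrt\lambda$ converges in law to $Z+\sqrt{x_0}\,y$. By (7), $\ell(X)$ converges in law to $e^{-x_0/2}\cosh(\sqrt{x_0}Z+x_0y)$. The two facts give uniform integrability of $\ell(X)^r$.

*Regime I.* Let $M_p=\mathbb E(\ell(X)-1)^p$, which is entire in $(x,\eta,y)$. By (9), $M_1=\cosh(xy)-1$.

For $p\ge2$, temporarily fix $\eta\in(0,1)$ and $y>-1/\eta$, and let $\lambda\to0$. The expansion (8), with $\kappa=\eta^2$, gives
$$M_p=\tfrac12\lambda^2(1+\eta y)^2\eta^{2p}+o(\lambda^2).$$
This identifies the coefficients of $1,x,x^2$ in the entire function $M_p$. Therefore, uniformly for bounded $x,\eta,y$,
$$M_p=\tfrac12x^2(1+\eta y)^2\eta^{2p-4}+O(x^3).$$

In regime I we thus have $M_2=(\frac12+o(1))x^2$, and $M_p=o(x^2)$ for even $p\ge4$. By Cauchy–Schwarz, $\mathbb E|\ell-1|^3=o(x^2)$. Since $\ell$ is bounded below, for an even $p\ge\max\{4,r\}$ we have
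$$\ell^r=1+r(\ell-1)+\tfrac{r(r-1)}2(\ell-1)^2+O\big(|\ell-1|^3+|\ell-1|^p\big).$$
Taking expectations finishes the proof. ∎

In each regime, $h(\cdot,0)$ is smooth and strictly convex, and it vanishes at $0$ and $1$. Let $s\in(0,1)$ be its minimizer, and put $e_*=-h(s,0)>0$. Then $e_*=1/16$ in regime I and $e_*=C(x_0)$ in regime II. In regimes II and III, $e_*$ depends continuously on $x_0$ and $\varepsilon_0$ respectively.

### Optimality

**Proposition 10.**

(a) In regimes I–III, if $W\to\infty$, then $\log(1/R)\sim e_*nb$.

(b) In regime I, if $nx^2\to2\sigma^2$ with $0<\sigma<\infty$, then $R\to\bar\Phi(\sigma/2)$.

Part (b) recovers Kipnis's result.

*Proof of the upper bound in (a).* By Markov's inequality,
$$\Pr_U(F\ge0)\le e^{nK(s,0)}=e^{-(e_*+o(1))nb}.$$

The sequence $\log\ell$ is convex, so $F$ is pairwise convex. Fix a small $\zeta>0$. By Lemma 4(ii), it suffices to consider alternatives $q=q_{k,(1-\zeta)\varepsilon}$. Passing to a subsequence, assume $k/n\to a\in(0,1)$.

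Let $Y$ equal $\frac{1-\zeta}{2a}$ with probability $a$, and $-\frac{1-\zeta}{2(1-a)}$ otherwise. Then $\mathbb EY=0$ and $\mathbb E|Y|=1-\zeta$. By Lemma 9, for every real $r$,
$$\log\mathbb E_qe^{rF}=nb\,\big(\mathbb E\,h(r,Y)+o(1)\big).\tag{10}$$
Take $r=s-1<0$, so that $\Pr_q(F<0)\le\mathbb E_qe^{rF}$.

In regimes I and II, the function $h(r,\cdot)$ is even and concave. In regime II, concavity holds because $\cosh^r$ is log-concave and convolution preserves log-concavity [Pré73]. Jensen's inequality applied to $|Y|$ gives
$$\mathbb E\,h(r,Y)\le h(r,1-\zeta)\ \xrightarrow[\zeta\to0]{}\ h(s-1,1)=h(s,0).$$
The last equality is direct in regime I. In regime II it follows from evenness, because $e^{-x_0/2}\cosh(\sqrt{x_0}\,z)$ is the density of the symmetric Gaussian mixture relative to $N(0,1)$.

In regime III, $\theta=1+2\varepsilon_0Y$ has mean $1$ and variance at least $\kappa((1-\zeta)\varepsilon_0)$. Since $(1+\kappa)^r<1$,
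$$\mathbb E\,h(r,Y)\le-\frac{r\kappa}2+\frac{1+\kappa((1-\zeta)\varepsilon_0)}2\big((1+\kappa)^r-1\big)\ \xrightarrow[\zeta\to0]{}\ h(s,0).$$

So in all three regimes the Poisson tester has error at most $e^{-(e_*+o(1))nb}$.

To use at most $m$ samples, run it with $(1-\xi)m$ in place of $m$, where $\xi=(W/m)^{1/4}\to0$. Answer arbitrarily if it requests more than $m$ samples. This happens with probability at most $e^{-\xi^2m/2}=e^{-\sqrt{Wm}/2}$, which is negligible because $W=o(m)$.

*Proof of the lower bound in (a).* Fix a small $\zeta>0$, and put $R^-=R(n,\lfloor(1-\zeta)m\rfloor,(1-\zeta)\varepsilon)$. We show that
$$R^-\ge e^{-(e_*+o(1))nb}.$$
Applying this to $m/(1-\zeta)$ and $\varepsilon/(1-\zeta)$, and letting $\zeta\to0$, then gives the bound for $R$.

Define two experiments.

* Under $\mathbb P_1$, draw independent bits $B_i\sim\mathrm{Bernoulli}(a_*)$. Put $\theta_i=u$ if $B_i=1$, and $\theta_i=v$ otherwise. Draw $N\sim\mathrm{Poi}(\lambda\sum_i\theta_i)$ samples from $p_B=\theta/\sum_i\theta_i$.
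* Under $\mathbb P_0$, draw $N\sim\mathrm{Poi}(m)$ uniform samples. Then draw $B$ from its $\mathbb P_1$-conditional law given the samples.

Then $d\mathbb P_1/d\mathbb P_0=e^F$. Let $G$ be the event that $N\ge(1-\zeta)m$ and $p_B$ is $(1-\zeta)\varepsilon$-far. Running an optimal tester on the first $\lfloor(1-\zeta)m\rfloor$ samples gives
$$2R^-\ge\mathbb P_0(\text{reject},G)+\mathbb P_1(\text{accept},G)\ge\mathbb E_0\big[\min\{1,e^F\}1_G\big].\tag{11}$$
Define $d\mathbb Q=e^{sF-nK(s,0)}\,d\mathbb P_0$. The right side of (11) is at least
$$e^{nK(s,0)}\,\mathbb E_{\mathbb Q}\big[e^{-|F|}1_G\big].$$
It remains to show that $F/(nb)\to0$ in $\mathbb Q$-probability and that $\mathbb Q(G)\to1$.

First, for fixed $t$,
$$\log\mathbb E_{\mathbb Q}e^{tF}=nb\,\big(h(s+t,0)-h(s,0)+o(1)\big).$$
Here $h(s+t,0)-h(s,0)=O(t^2)$ and $nb\to\infty$. Markov's inequality with small $t$ of each sign gives $F/(nb)\to0$ in probability.

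Second, by Cauchy–Schwarz and the Poisson tail bound,
$$\mathbb Q\big(N<(1-\zeta)m\big)^2\le e^{nK(2s,0)-2nK(s,0)}\,e^{-\zeta^2m/2}=e^{O(W)-\zeta^2m/2}\to0.$$

Third, under $\mathbb Q$ the bits $B_i$ are i.i.d. with mean
$$a_*\exp\Big(K\big(s-1,\tfrac1{2a_*}\big)-K(s,0)\Big).$$
The exponent tends to $0$. In regimes I and III this is because $b\to0$, and in regime II it is because $h(s-1,1)=h(s,0)$. So the fraction $\bar B$ of ones satisfies $\bar B-a_*\to0$ in probability. The distance of $p_B$ from $U$ is
$$\frac{\bar B(1-\bar B)(u-v)}{\bar Bu+(1-\bar B)v},\qquad\text{where }u-v=\frac{\varepsilon}{a_*(1-a_*)}.$$
Its ratio to $\varepsilon$ tends to $1$ in probability. Hence $\mathbb Q(G)\to1$.

*Proof of (b).* Convergence of moment generating functions implies convergence in law. By Lemma 9, under $U$ the statistic $F$ converges to $N(-\sigma^2/2,\sigma^2)$. By (10), under $q$ it converges to $N(\sigma^2(\mathbb EY^2-\frac12),\sigma^2)$, where $\mathbb EY^2\ge(1-\zeta)^2$. The probability of exceeding the sample budget still tends to $0$. Letting $\zeta\to0$ gives $\limsup R\le\bar\Phi(\sigma/2)$.

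Conversely, $\mathbb P_1(G)\to1$ by the law of large numbers. So (11) gives
$$2R^-\ge\mathbb E_0\min\{1,e^F\}-\mathbb P_1(G^c)\longrightarrow2\bar\Phi(\sigma/2).$$
Rescale and let $\zeta\to0$ as before. ∎

## 7. Proofs of Theorems 2(b) and 1

**Asymptotics of $\Psi$.** Put $\psi=e_*b$ in regimes I–III, and $\psi=\lambda J$ in regime V. We claim that
$$\Psi(\lambda_j,\varepsilon_j)\sim\psi_j\tag{12}$$
along every sequence $(\lambda_j,\varepsilon_j)$ in one of these four regimes.

By monotonicity of $\Psi$ in $\lambda$, we may assume that the $\lambda_j$ are rational. For each $j$, apply Proposition 7 to the fixed pair $(\lambda_j,\varepsilon_j)$. It lets us choose $n_j\ge j$ so large that $\lambda_jn_j$ is an integer, $W\ge j$, and
$$\Big|\frac1{n_j}\log\frac1{R(n_j,\lambda_jn_j,\varepsilon_j)}-\Psi(\lambda_j,\varepsilon_j)\Big|\le\frac{\psi_j}j .$$
Proposition 8 or 10(a), applied to this new sequence, gives (12).

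It follows that, uniformly over $\lambda>0$ and $0<\varepsilon\le1-c$,
$$\Psi(\lambda,\varepsilon)\asymp\min\{x,x^2\}.\tag{13}$$
Indeed, (12) gives this for all sufficiently small and all sufficiently large $x$. Monotonicity in $\lambda$ covers the values in between.

**Properties of $C$.** The function $C$ is continuous and positive on $(0,\infty)$. By (12) in regime II,
$$C(x)=\lim_{\varepsilon\to0}\Psi\big(x/(4\varepsilon^2),\varepsilon\big).$$
By Lemma 6, $C(x)/x$ is therefore nondecreasing.

Let $x_j\to0$ or $x_j\to\infty$, and choose $\varepsilon_j\to0$ so fast that $\Psi(x_j/(4\varepsilon_j^2),\varepsilon_j)\sim C(x_j)$. Then (12) gives $C(x)\sim x^2/16$ at $0$ and $C(x)\sim x/8$ at $\infty$. Combining regimes I, II and V, we obtain
$$\Psi(\lambda,\varepsilon)\sim C(x)\qquad\text{whenever }\varepsilon\to0 .\tag{14}$$

**Proof of Theorem 2(b).** In regime IV, use Proposition 7 and (13). In the other regimes, use Propositions 8 and 10(a) with (12). The second assertion follows from (14). ∎

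**Proof of Theorem 1.** Let $\Lambda=\inf\{\lambda:\Psi(\lambda,\varepsilon)\ge L/n\}$, which lies in $(0,\infty)$ by (13). We have
$$\Psi(\Lambda/2,\varepsilon)<L/n\le\Psi(2\Lambda,\varepsilon).$$
So (13) shows that $W\asymp L$ whenever $m\asymp n\Lambda$. Since $W\le16m^2/n$ and $L$ is bounded away from $0$, it follows that $n\Lambda\to\infty$.

Fix $\zeta\in(0,1/4)$, and let $m_\pm=\lfloor(1\pm2\zeta)n\Lambda\rfloor$. By Lemma 6, for large $n$,
$$n\Psi(m_+/n,\varepsilon)\ge(1+\zeta)L,\qquad n\Psi(m_-/n,\varepsilon)\le(1-\zeta)L .$$
After passing to a subsequence, there are two cases.

* If $\delta\to0$, then $W\to\infty$ and $L\sim\log(1/\delta)$. Theorem 2(b) applies at both $m_\pm$.
* If $\delta$ has a positive limit, then $\varepsilon\to0$ and $W\asymp1$, so we are in regime I. Proposition 10(b) and (12) give $R=\bar\Phi(\sqrt{2n\Psi})+o(1)$ at both $m_\pm$.

In both cases, $R(n,m_+,\varepsilon)<\delta<R(n,m_-,\varepsilon)$ for large $n$. Thus $m_-<m^*\le m_+$. Letting $\zeta\to0$ gives $m^*\sim n\Lambda$.

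If $\varepsilon\to0$, then by (14) the same argument applies with $C(4\varepsilon^2\lambda)$ in place of $\Psi(\lambda,\varepsilon)$. This proves (1). ∎

## 8. Proof of Theorem 3

We always have $m\ge m^*$. Suppose that $m/m^*\to1$ along a subsequence. By (1), we are in regime II with $C(x_0)=\tau$. We will show that the error of the Huber tester exceeds $\delta$.

**Rescaling.** Put $Y_i=(X_i-\lambda)/\sqrt\lambda$. After rescaling $\beta$, the tester thresholds
$$S=\frac1n\sum_i\phi_n(Y_i),\qquad \phi_n=\frac{H_\beta}{\min\{1,\beta\}},$$
where we take $\phi_n(y)=2|y|$ if $\beta=0$. We have $|\phi_n'(y)|\le2(1+|y|)$ almost everywhere. Along a further subsequence, $\phi_n$ converges locally uniformly to a function $\phi$ of the same family.

**Two laws that the statistic orders wrongly.** Let $\mu_0$ be the standard normal density. Put
$$f(y)=\log\cosh(\sqrt{x_0}\,y)-x_0/2,\qquad\mu_1=e^f\mu_0,\qquad\nu=e^{sf+\tau}\mu_0,$$
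with $s$ as in Section 6. Then $\mu_1$ and $\nu$ are probability densities. Since $s$ minimizes $h(\cdot,0)$, we have $\int f\nu=0$.

Near $0$, the function $\phi$ is a nonzero multiple of $y^2$ or $|y|$, while $f$ is analytic and not a polynomial. So the even functions $1,f,\phi$ are linearly independent on $[-1,1]$. Hence there is a continuous even function $\chi$, supported in $[-1,1]$, with
$$\int\chi\nu=0,\qquad\int\chi f\nu=-1,\qquad\int\chi\phi\nu=1 .$$
For small $t>0$, put $\nu_0=(1+t\chi)\nu$ and $\nu_1=(1-t\chi)\nu$. Then
$$D(\nu_0\|\mu_0)=\tau-st+O(t^2),\qquad D(\nu_1\|\mu_1)=\tau-(1-s)t+O(t^2),$$
and $\int\phi\nu_0-\int\phi\nu_1=2t$.

Fix a small $t$, multiply both densities by a wide continuous even cutoff, and renormalize. This gives even, continuous, compactly supported densities $\nu_0,\nu_1$ with
$$D(\nu_0\|\mu_0)<\tau,\qquad D(\nu_1\|\mu_1)<\tau,\qquad\int\phi\nu_0>\int\phi\nu_1 .\tag{15}$$

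**Each law is imitated with probability greater than $\delta$.** Let $p^{(0)}=U$ and $p^{(1)}=q_{\lfloor n/2\rfloor,\varepsilon}$. We claim that, for $j\in\{0,1\}$ and every $\zeta>0$,
$$\Pr_{p^{(j)}}\Big(\Big|S-\int\phi\nu_j\Big|<\zeta\Big)\ge e^{-nD(\nu_j\|\mu_j)-o(n)}.\tag{16}$$

Fix a small $\alpha>0$, and put $\lambda'=\lambda-\alpha\sqrt\lambda$. From an infinite sequence of samples, take the first $N\sim\mathrm{Poi}(n\lambda')$. Let $X_i'$ be their counts, and put $Y_i'=(X_i'-\lambda')/\sqrt\lambda$. These variables are independent. Their laws converge to $N(0,1)$ if $j=0$. If $j=1$, they converge to $N(\pm\sqrt{x_0},1)$ on the two halves of the domain.

Reweight the law of each $Y_i'$ by $\varrho=\nu_j/\mu_j$. This function is continuous, even and compactly supported, so the normalizing constants tend to $1$. Under the reweighted law, the $Y_i'$ are bounded and their average law converges to $\nu_j$. Also, $\log\varrho(Y_i')$ has bounded variance, because $\varrho\log^2\varrho$ is bounded. By Chebyshev's inequality, with reweighted probability tending to $1$,
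$$\frac1n\sum_iY_i'=o(1),\qquad\frac1n\sum_i\phi_n(Y_i')=\int\phi\nu_j+o(1),\qquad\frac1n\sum_i\log\varrho(Y_i')=D(\nu_j\|\mu_j)+o(1).$$
Under the original law, this event therefore has probability at least $e^{-nD(\nu_j\|\mu_j)-o(n)}$. On it, all $Y_i'$ lie in the support of $\nu_j$, and $0\le m-N\le2\alpha n\sqrt\lambda$.

Let $\Delta_i$ be the counts of the next $m-N$ samples. Since $\|p^{(j)}\|_2^2\le2/n$, their conditional second moments satisfy
$$\mathbb E\sum_i\Delta_i^2\le(m-N)+2(m-N)^2/n\le(8\alpha^2+o(1))\,n\lambda .$$
We have $Y_i-Y_i'=\Delta_i/\sqrt\lambda-\alpha$. So, with conditional probability at least $1/2$,
$$\frac1n\sum_i(Y_i-Y_i')^2=O(\alpha^2).$$
The bound on $\phi_n'$ and Cauchy–Schwarz then give $|S-\frac1n\sum_i\phi_n(Y_i')|=O(\alpha)$. Taking $\alpha$ small proves (16).

**Conclusion.** Choose $\zeta$ smaller than half the gap between the two integrals in (15). If the threshold is below their midpoint, the tester rejects $U$ on the event in (16) for $j=0$. Otherwise, it accepts $p^{(1)}$ on the event for $j=1$. In either case, (15) shows that its error exceeds $\delta=e^{-n\tau+o(n)}$ for large $n$. This is a contradiction. ∎
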